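\documentclass{svmult}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title*{Long Products in Algebraic Semigroups Have Factors in Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\abstract{Let $S$ be a separated semigroup scheme of finite type over a field
$F$. We prove that every sufficiently long product of elements of $S(F)$ has a
factor lying in a subgroup. For the powers of a single element we find the
optimal exponent: it is $rd+1$ if $S$ has dimension $d \geq 1$ and $r$ geometric
irreducible components. Both results extend to local rings with nilpotent
maximal ideal. For irreducible monoids, we bound the length of the product in
terms of the dimension, optimally when the unit group is solvable.
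\keywords{algebraic semigroup, semigroup scheme, strong $\pi$-regularity.\\
MSC classes: 20M32, 20M10, 05D10.}}

\section{Introduction}
\label{sec:intro}

A theorem of Brion and Renner \cite{BR}, extending one of Putcha
\cite[Thm.~3.18]{Put}, attaches to any algebraic semigroup $S$ over a field $F$
an integer $n$ such that $x^n$ lies in a subgroup of $S(F)$ for all
$x \in S(F)$. Halevi \cite{Hal} generalized this to type-definable semigroups in
stable structures. Neither paper gives a value of $n$. For matrices there is a
stronger statement, due to Jacob \cite{Jac} and Reutenauer \cite{Reu}:
{\em any} sufficiently long product has a factor in a subgroup. The best length
known to us for $n \times n$ matrices is $\prod_j \binom{n}{j}$, obtained by
exterior algebra (see \cite{Okn}); recent refinements and applications are in
\cite{ANSW,GLSW}, and analogues for finite semigroups in \cite{HS,Jec}. This
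raises two questions: what is the best exponent, and does the statement on
products hold without linearity?

This note answers both. Theorem \ref{thm:prod} establishes the statement on
products for all algebraic semigroups, and for semigroup schemes over any ring;
it fails in Halevi's setting. Theorem \ref{thm:exp} gives the optimal exponent
for each dimension and each number of components, over fields and over
zero-dimensional rings with nilpotent nilradical. Theorem \ref{thm:mon} makes
the length explicit for irreducible monoids. It is optimal in the solvable case,
and it lowers the bound for matrices from $e^{(1/2+o(1))n^2}$ to
$2^{n(n+1)/2-1}$.

Rings are commutative, and $k$ denotes an algebraically closed field. Semigroup
schemes are separated and of finite presentation; they need not be affine, flat
or reduced. An algebraic semigroup is a reduced semigroup scheme over $k$,
identified with its set of $k$-points. The {\em factors} of a word
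$(x_1,x_2,\ldots)$ in a semigroup are the products
\[
x_{st} := x_{s+1} x_{s+2} \cdots x_t \qquad (0 \leq s < t).
\]
If a power of $x$ lies in a subgroup, $e(x)$ denotes the neutral element of that
subgroup. It commutes with $x$, and $x^n$ lies in a subgroup if and only if
$e(x)x^n = x^n$. We take from \cite{BR} the existence of $e(x)$ in algebraic
semigroups over $k$, and also the idea of comparing the closed sets
$\overline{x^nS}$ by their dimension.

\section{The Main Results}
\label{sec:result}

\begin{theorem}\label{thm:prod}
Let $S$ be a semigroup scheme over a ring $A$, and let $m,c$ be positive
integers. There exists an integer $N$ with the following property. For any local
$A$-algebra $(R,\fm)$ with $\fm^c = 0$ and any $x_1,\ldots,x_N \in S(R)$, there
are indices $0 \leq t_0 < \cdots < t_m \leq N$ such that
$x_{t_0t_1}, \ldots, x_{t_{m-1}t_m}$ lie in one completely simple subsemigroup
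of $S(R)$. In particular, every product of these factors, in any order, lies in
a subgroup of $S(R)$.
\end{theorem}

The theorem of \cite{BR} is the case where $R = A$ is a field, $m=1$ and all
$x_i$ are equal.

\begin{proof}
\smartqed
Call a nonempty subset $X$ of a semigroup $S$ {\em rectangular} if $x \in xyS$
and $y \in Sxy$ for all $x,y \in X$. By \cite[Thm.~2.17]{CP}, the Green classes
$H_{xy} = R_x \cap L_y$ are then groups, and $H_{xy}H_{x'y'} \subseteq H_{xy'}$.
So their union is a completely simple subsemigroup containing $X$. Conversely,
nonempty subsets of a completely simple subsemigroup are rectangular.

If $X$ is a closed subset of an algebraic semigroup $S$ and $z \in S$, then
\begin{equation}\label{eq:dom}
\overline{zX} = X \quad \Longrightarrow \quad X \subseteq e(z)S.
\end{equation}
Indeed, $X = \overline{z^jX}$ for all $j$, and $e(z)S$ is closed.

\begin{lemma}\label{lem:inf}
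For any infinite word $(x_1,x_2,\ldots)$ in an algebraic semigroup $S$, there is
an infinite set of indices $D$ such that $\{ x_{st} \mid s<t \text{ in } D \}$
is rectangular.
\end{lemma}

\begin{proof}
\smartqed
We are free to pass to an infinite set of indices, that is, to replace the word
with the sequence of factors between consecutive elements of that set.

Choose a minimal closed subset $Z \subseteq S$ among those that contain
$\{ x_{st} \mid s<t \text{ in } D \}$ for some infinite $D$. By Ramsey's
theorem, $Z$ is irreducible. Keeping every other element of $D$ shows that
$Z \cap \overline{Z^2}$ has the same property, so that
$Z \subseteq \overline{Z^2}$. The irreducible sets $\overline{Z^j}$ therefore
increase, and their final value is a closed subsemigroup containing $Z$. So we
may assume that $S$ is irreducible.

Put $\delta(x) := \dim \overline{xS}$. By Ramsey's theorem, we may assume that
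all $\delta(x_{st})$ have the same value $\ell$. Then
$X_s := \overline{x_{s+1}S}$ equals $\overline{x_{st}S}$ for all $t>s$.
The set $\{ \delta \geq \ell \}$ is open: it is the first projection of the open
subset of $S \times S$ where $(x,y) \mapsto (x,xy)$ has local fiber dimension at
most $\dim S - \ell$. Thus,
\[
C := \{ (a,b) \in S \times S \mid \delta(ab) < \ell \}
\]
is closed, and contains no pair $(x_t,x_{t+1})$.

There is no infinite set $D$ of positive integers such that
$(x_t,x_{s+1}) \in C$ for all $s<t$ in $D$. Otherwise the closed sets
\[
C_t := \{ a \in S \mid (a,x_{s+1}) \in C \text{ for all } s \in D,\ s<t \}
\qquad (t \in D)
\]
would decrease strictly, as $x_t \in C_t \setminus C_u$ for $t<u$ in $D$.
Exchanging the two coordinates, there is no infinite $D$ such that
$(x_s,x_{t+1}) \in C$ for all $s<t$ in $D$. So Ramsey's theorem yields an
infinite $D$ with $(x_t,x_{s+1}) \notin C$ for {\em all} $s,t \in D$. This means
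that $\overline{x_tX_s} = \overline{x_tS}$, and hence
\[
\overline{x_{ut}X_s} = X_u \qquad (s,t \in D,\ u<t).
\]

We may assume that $D$ contains no two consecutive integers. Let $x = x_{st}$
and $y = x_{uv}$, with all four indices in $D$. Then $x \in X_s$ and
$\overline{xyX_s} = X_s$. By (\ref{eq:dom}), $x = xya$ for some $a \in S$.
Likewise, $y = yxb$ for some $b$. It follows that $y = (yx)^j y (ab)^j$ for all
$j$, whence $y = e(yx)y \in Sxy$.
\qed
\end{proof}

\begin{lemma}\label{lem:desc}
Let $S$ be a semigroup scheme over a subfield $F$ of $k$. If $y \in S(F)$ lies
in a subgroup of $S(k)$, then its inverse in that subgroup lies in $S(F)$.
A subset of $S(F)$ which is rectangular in $S(k)$ is rectangular in $S(F)$.
\end{lemma}

\begin{proof}
\smartqed
In any semigroup, $y$ lies in a subgroup if and only if the equations
\begin{equation}\label{eq:inv}
yz = zy, \qquad yzy = y, \qquad zyz = z
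\end{equation}
have a solution $z$. That solution is the inverse of $y$, and is unique. So the
two images of $z \in S(k)$ in $S(k \otimes_F k)$ coincide, and $z \in S(F)$ by
faithfully flat descent. For the second assertion, the sets $H_{xy} \cap S(F)$
are nonempty, hence groups, and their union is completely simple.
\qed
\end{proof}

We can now treat the case $c=1$, where $R$ is a field. By Lemma \ref{lem:desc},
it suffices to consider algebraically closed fields. Suppose that for each $N$,
the assertion fails for some word of length $N$ over such a field $k_N$. Let $k$
be a nonprincipal ultraproduct of the $A$-algebras $k_N$. As $S$ is finitely
presented, $S(k)$ is the ultraproduct of the semigroups $S(k_N)$, and our words
define an infinite word in $S(k)$. By Lemma \ref{lem:inf} applied to
$(S_k)_{\rm red}$, this word has $m$ consecutive factors forming a rectangular
set. That is a first-order condition on finitely many letters. So it holds in
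$S(k_N)$ for infinitely many $N$, a contradiction.

Two more lemmas take care of nilpotents. In both, $S$ is a semigroup scheme over
a local ring $(R,\fm)$ with residue field $F$, and a bar on a point denotes
reduction modulo $\fm$.

\begin{lemma}\label{lem:art}
If $\fm$ consists of nilpotent elements, then every $x \in S(R)$ has a power in
a subgroup.
\end{lemma}

\begin{proof}
\smartqed
The ring $R$ is the filtered union of the Artinian local rings obtained by
localizing its finitely generated subrings at their intersection with $\fm$.
Since $S$, its law and $x$ descend to one of them, we may assume that $R$ is
Artinian, say $\fm^c = 0$. By \cite{BR} and Lemma \ref{lem:desc}, we may replace
$x$ with a power and assume that $\bar x$ lies in a subgroup of $S(F)$.

Let $f : S \to S$ be left multiplication by $x$. Let $Y \subseteq S_F$ be the
closed subscheme fixed under left multiplication by $e(\bar x)$. Then $f_F$
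factors through $Y$ and induces an automorphism of $Y$. The schematic images of
the $f^j$ decrease, so they are equal to one closed subscheme $Z$ for large $j$.
This subscheme contains $Y$ and has the same underlying space. Thus $f$
restricts to a schematically dominant homeomorphism $g : Z \to Z$.

Pull-back by $g$ is then an injective endomorphism $\phi$ of the $R$-module
$W := \bigoplus_{z \in Z} \mathcal{O}_{Z,z}$. Let $K \subseteq W$ be the sum of
the stalks of the ideal of $Y$. The two properties of $f_F$ give
$\phi K \subseteq \fm W$ and $W = \phi W + K$. Hence
$\phi W \subseteq \phi^2 W + \fm W$, and by iteration
$\phi W \subseteq \phi^{c+1} W + \fm W$. Induction on $a$ yields
\[
\phi^a W \subseteq \phi^{c+1} W + \fm^a W .
\]
So $\phi^c W = \phi^{c+1} W$. As $\phi$ is injective, it is bijective, and $g$
is an automorphism.

For large $j$ we obtain $x^j \in Z(R) \subseteq x^{2j}S(R)$, and symmetrically
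$x^j \in S(R)x^{2j}$. Thus $\{ x^j \}$ is rectangular.
\qed
\end{proof}

\begin{lemma}\label{lem:lift}
Assume that $\fm^c = 0$. Let $Q$ be a subsemigroup of $S(R)$ whose image in
$S(F)$ is rectangular. Then the set $Q^c$ of products of $c$ elements of $Q$ is
rectangular in $S(R)$.
\end{lemma}

\begin{proof}
\smartqed
We work in the monoid scheme $M := S \sqcup \Spec R$. Let $p,y,u,v \in M(R)$
satisfy $\bar y \in M(F) \bar p$ and $pu = pv$. We claim that for $a \geq 0$,
\[
u \equiv v \bmod \fm^a \quad \Longrightarrow \quad
yu \equiv yv \bmod \fm^{a+1}.
\]
This is clear if $a=0$. If $a \geq 1$, the difference of $u$ and $v$ modulo
$\fm^{a+1}$ is an element of $T_{\bar u}(M_F) \otimes_F \fm^a/\fm^{a+1}$. It is
killed by the differential of left multiplication by $\bar p$, hence by that of
left multiplication by $\bar y$. The claim follows.

Now let $w = y_1 \cdots y_c$, where all $y_i \in Q$, and let $z \in Q$. By Lemma
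\ref{lem:art}, $e := e(zw)$ exists. Since $(zw)^j = (zw)^je$ for large $j$, we
have $qw = qwe$ for some $q \in Q$. Apply the claim for $a = 0,\ldots,c-1$, with
\[
p = q y_1 \cdots y_{c-a}, \quad y = y_{c-a}, \quad
u = y_{c-a+1} \cdots y_c, \quad v = ue .
\]
Here $\bar y \in S(F) \bar p$ because the image of $Q$ is rectangular. We obtain
$w = we \in S(R)zw$. By symmetry, $w \in wzS(R)$.
\qed
\end{proof}

To finish the proof of Theorem \ref{thm:prod}, take the integer $N$ that yields
$mc$ consecutive factors over fields. Apply this to the reduction of the given
word, and let $Q$ be generated by the corresponding $mc$ factors in $S(R)$.
Grouping these factors in blocks of $c$, we conclude by Lemma \ref{lem:lift}.
\qed
\end{proof}

\begin{remark}\label{rem:ex}
Theorem \ref{thm:prod} {\em fails for semigroups that are merely definable in
$k$}. Consider $k^2 \sqcup \{0\}$, where $(a,b)(b,b') = (a,b')$ and all other
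products are $0$. If $a_0,a_1,\ldots$ are distinct and $x_t = (a_{t-1},a_t)$,
then every factor is nonzero with square zero.

Also, $N$ {\em cannot be bounded in terms of the dimension and the number of
components}. Choose a polynomial $\theta$ such that the matrix
$(\theta(a_s,a_t))_{0 \leq s,t \leq L}$ is the identity, and equip
$\mathbb{A}^3$ with the law
$(a,u,b)(a',u',b') = (a,u\,\theta(b,a')\,u',b')$. The word with letters
$(a_{t-1},1,a_t)$, $1 \leq t \leq L$, has factors $x = (a_s,1,a_t)$. These
satisfy $x \neq x^2 = x^3$, so none lies in a subgroup.
\end{remark}

For powers of one element such a bound does exist, and we can determine it.

\begin{theorem}\label{thm:exp}
Let $S$ be a semigroup scheme over a ring $R$ of Krull dimension $0$. Then every
element of $S(R)$ has a power in a subgroup. Suppose moreover that the
nilradical $\mathfrak{n}$ of $R$ satisfies $\mathfrak{n}^c = 0$, and that the
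geometric fibers of $S$ have dimension at most $d$ and at most $r$ irreducible
components. Put
\[
n := \max(r,\ rd+1).
\]
Then $x^{cn}$ lies in a subgroup of $S(R)$ for all $x \in S(R)$. This exponent
is optimal for all $c,r \geq 1$ and $d \geq 0$, in every characteristic.
\end{theorem}

\begin{proof}
\smartqed
First let $R = k$. Choose irreducible components $X_0,X_1,\ldots$ of $S$ such
that $x \in X_0$ and $xX_i \subseteq X_{i+1}$. Then $X_a = X_{a+p}$ for some
$a \geq 0$, $p \geq 1$ with $a+p \leq r$. The irreducible sets
$Y_j := \overline{x^{pj}X_a}$ decrease, so $Y_j = Y_{j+1}$ for some $j \leq d$.
By (\ref{eq:dom}),
\[
x^{1+a+pj} \in Y_j \subseteq e(x)S .
\]
As $1+a+pd \leq n$, it follows that $x^n$ lies in a subgroup. By Lemma
\ref{lem:desc}, this holds over any field.

In general, let $\mathfrak{p}$ be a prime of $R$. The maximal ideal of
$R_{\mathfrak{p}}$ is $\mathfrak{n}R_{\mathfrak{p}}$. By Lemma \ref{lem:art},
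some $x^j$ lies in a subgroup of $S(R_{\mathfrak{p}})$. If $\mathfrak{n}^c = 0$
we may take $j = cn$, by Lemma \ref{lem:lift} applied to the semigroup generated
by $x^n$. Since $S$ is finitely presented, the equations (\ref{eq:inv}) for
$y = x^j$ have a solution over a neighborhood of $\mathfrak{p}$. By
quasi-compactness, one exponent serves for all $\mathfrak{p}$. The local
solutions are unique, so they glue to a point of $S(R)$.

For optimality, we may assume that $cn>1$. Let $F$ be any field and
$R = F[\varepsilon]/(\varepsilon^c)$. Let $\mathfrak{u}$ be the semigroup scheme
over $F$ of strictly upper triangular matrices of size $cn$. Define
$x \in \mathfrak{u}(R)$ by giving it the $(i,i+1)$ entry $\varepsilon$ if $n$
divides $i$, and $1$ otherwise, all other entries being $0$. Then
$x^{cn-1} \neq 0 = x^{cn}$, so $x^{cn-1}$ lies in no subgroup.

The matrix $J := \bar x$ has nilpotency index $n$. If $d \geq 1$, let $S_0$ be
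the union of the $r$ linear spaces
\[
\operatorname{span}(J^i,J^{i+r},\ldots,J^{i+(d-1)r}), \qquad 1 \leq i \leq r.
\]
If $d=0$, let $S_0 = \{ J,\ldots,J^r \}$. In both cases $S_0$ is a closed
subsemigroup with $r$ components of dimension $d$. This settles the case $c=1$.
In general, let $Z$ be the schematic union of $S_0$ and the image of
$x : \Spec R \to \mathfrak{u}$. Let $S$ be the schematic image of the
multiplication map $\coprod_{j=1}^{cn} Z^{\times j} \to \mathfrak{u}$. Products
of $cn$ or more elements vanish, and schematic images commute with products over
a field. So $S$ is a subsemigroup scheme with support $S_0$, and $x \in S(R)$.
Its base change to $R$ is the required example.
\qed
\end{proof}

\begin{remark}
The hypothesis on the Krull dimension is necessary. If every element of the
multiplicative monoid $\mathbb{A}^1(R) = R$ has a power in a subgroup, then
$R/\mathfrak{p}$ is a field for every prime $\mathfrak{p}$.
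\end{remark}

We return to products, and show that the second example of Remark \ref{rem:ex}
has no analogue among irreducible monoids. Denote by $N(M)$ the least $N$ such
that every word of length $N$ in $M$ has a factor in a subgroup. Let $\beta(d)$
be the largest product of positive integers with sum $d$. Thus
$\beta(0) = \beta(1) = 1$, and for $d \geq 2$ we have $\beta(d) = 3^{d/3}$,
$4 \cdot 3^{(d-4)/3}$ or $2 \cdot 3^{(d-2)/3}$, according as $d \equiv 0$, $1$
or $2$ modulo $3$.

\begin{theorem}\label{thm:mon}
Let $M$ be an irreducible algebraic monoid of dimension $d$, not necessarily
linear, with unit group $G$. Let $b$ be the dimension of a Borel subgroup of the
largest connected linear subgroup $G_{\rm aff}$ of $G$.
\begin{enumerate}
\item[{\rm (i)}] If $G$ is solvable, then $N(M) \leq \beta(d)$. For every $d$,
equality holds for some commutative $M$.
\item[{\rm (ii)}] In general, $N(M) \leq \max(1,2^{b-1})$.
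\end{enumerate}
\end{theorem}

\begin{proof}
\smartqed
The group $G$ is open in $M$ \cite[Sec.~2.2]{Br}. Also, $G/G_{\rm aff}$ is
complete and $G = Z(G) G_{\rm aff}$, where $Z(G)$ is the center \cite{Ros}.
The monoid $M' := \overline{G_{\rm aff}}$ has a linear unit group, hence is
linear \cite[Thm.~5]{Rit}. By completeness $GM'$ is closed, so $M = Z(G)M'$.
Multiplying by a central unit does not affect membership in a subgroup. So we
may replace $M$ with $M'$, and assume that $M$ is a closed submonoid of some
$M_n(k)$.

Then $x \in M$ lies in a subgroup if and only if $\rk x = \rk x^2$; indeed, this
equality forces $x$ and $e(x)$ to have the same image. Put
$[x] := \overline{GxG} = \overline{MxM}$, a closed irreducible ideal. Since
orbits are open in their closure, $[x] = [y]$ if and only if $GxG = GyG$.

Assertion (i) rests on a combinatorial lemma. The length of a chain is its
number of strict inequalities.

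\begin{lemma}\label{lem:ord}
Let $\mathcal{I}$ be a monoid with a partial order compatible with
multiplication. Assume that $1$ is the greatest element, and that all chains
have length at most $d$. If a word $(x_1,\ldots,x_L)$ in $\mathcal{I}$ has no
idempotent factor, then $L+1 \leq \beta(d)$.
\end{lemma}

\begin{proof}
\smartqed
We use induction on $d$, and may assume that $L \geq 1$. The powers of any $y$
decrease to an idempotent $y^\omega$. Put $o := x_{0L}^\omega < x_{0L}$. The
elements $\geq o$ form a submonoid containing all letters, so we may assume that
$o$ is the least element. Choose a minimal tuple of idempotents
$(f_0,\ldots,f_L)$ such that $f_0x_1f_1 \cdots x_Lf_L \neq o$; the tuple
$(1,\ldots,1)$ satisfies this condition. Put
\[
y_{st} := f_s x_{s+1} f_{s+1} \cdots x_t f_t \quad (s<t), \qquad y_{tt} := f_t.
\]
Call an index $t \geq 1$ {\em neutral} if $f_{t-1} = f_t \leq x_t$.

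Suppose that $y_{s,t-1} = y_{st}$ for some $s<t$. This element is then fixed
under right multiplication by $y_{t-1,t}$, hence by $g := y_{t-1,t}^\omega$.
Moreover $g \leq f_{t-1},x_t,f_t$, so that $f_{t-1}g = g = f_tg$. Replacing
either $f_{t-1}$ or $f_t$ with $g$ therefore leaves $y_{0L}$ unchanged. By
minimality, $f_{t-1} = g = f_t$, and $t$ is neutral. Symmetrically, $t$ is
neutral if $y_{t-1,u} = y_{tu}$ for some $u \geq t$.

Let $a-1$ be the number of non-neutral indices. Fix $t$, and enlarge the
interval $[t,t]$ to $[0,L]$ one step at a time. This gives a chain
$f_t \geq \cdots \geq y_{0L} > o$ of length at least $a$. So chains in the
submonoid $\{ y \geq f_t \}$ have length at most $d-a$. Deleting the non-neutral
letters cuts our word into $a$ possibly empty words, each lying in one of these
submonoids. By induction, $L+1 \leq a\,\beta(d-a) \leq \beta(d)$.
\qed
\end{proof}

If $G$ is solvable, we may assume that $M$ is upper triangular. Lemma
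\ref{lem:ord} applies to the closed irreducible ideals of $M$, ordered by
inclusion, with product $\overline{II'}$. So any word of length $\beta(d)$ has a
factor $x = x_{st}$ such that $I := \overline{[x_{s+1}] \cdots [x_t]}$ satisfies
$\overline{I^2} = I$. Let $\ell$ be the number of nonzero diagonal entries of
$x$. Each other diagonal entry vanishes at one of the letters of $x$, hence on
$I$. So $I$ acts on $\bigwedge^{\ell+1} k^n$ by strictly triangular matrices.
Since $I^j$ is dense in $I$ for all $j$, this action is zero. Thus
$\rk x \leq \ell \leq \rk x^2$, and $x$ lies in a subgroup.

For equality, take $M = \prod_i k[\tau]/(\tau^{a_i})$, where $\sum a_i = d$ and
$\prod a_i = \beta(d)$. Let $y_i$ have coordinate $\tau$ in place $i$, and $1$
elsewhere. As in \cite[Sec.~3.2]{Jec}, define words by
$w_i := (w_{i-1}y_i)^{a_i-1}w_{i-1}$, with $w_0$ empty. The last one has length
$\beta(d)-1$. In any of its factors, the letter $y_i$ of largest index occurs
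fewer than $a_i$ times, so the $i$th coordinate is nilpotent and nonzero. This
proves (i).

For (ii) we need some facts on idempotents, ordered by $f \leq e$ if
$f = ef = fe$. In an irreducible linear monoid, every idempotent $e$ lies in the
closure of a maximal torus of the unit group \cite[Chap.~6]{Put}. Hence it is
the limit $\lambda(0)$ of a one-parameter subgroup $\lambda$ of that torus. Let
$P(\lambda)$ be the set of $p \in G$ such that
$p_0 := \lim_{a \to 0} \lambda(a)^{-1}p\lambda(a)$ exists in $G$. Let
$U(\lambda)$ be defined by $p_0 = 1$, and let $Z(\lambda)$ be the centralizer of
$\lambda$; it contains all $p_0$. These are closed connected subgroups, and
$U(-\lambda)P(\lambda)$ is dense in $G$ \cite[Sec.~2.1]{CGP}. Taking limits
gives $pe = ep_0$ for $p \in P(\lambda)$, and $eu = e$ for $u \in U(-\lambda)$.
By symmetry and density,
\begin{equation}\label{eq:par}
P(\lambda)e \subseteq eG, \quad eP(-\lambda) \subseteq Ge, \quad
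eM \subseteq \overline{P(\lambda)}, \quad eMe \subseteq \overline{Z(\lambda)}.
\end{equation}

Fix a maximal torus $T$, and Borel subgroups $B,B^-$ containing $T$ and opposite
modulo the unipotent radical $R_u$. The one-parameter subgroups $\lambda$ of $T$
such that $B \subseteq R_uP(\lambda)$ and $B^- \subseteq R_uP(-\lambda)$ are
those of a closed Weyl chamber of $G/R_u$. Let $\Lambda$ be the set of their
limits $\lambda(0)$ that exist in $M$.

\begin{lemma}\label{lem:idem}
\begin{enumerate}
\item[{\rm (a)}] If $e,f$ are idempotents and $f \in eM$, then $eM = e'M$ for
some idempotent $e' \geq f$. The same holds for left ideals.
\item[{\rm (b)}] Every finite chain of idempotents is conjugate to a subset of
$\Lambda$.
\item[{\rm (c)}] If $e,f \in \Lambda$ and $[e] = [f]$, then $\rk(fge) = \rk e$
for all $g \in B^-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\smartqed
(a) Write $e = \lambda(0)$. By (\ref{eq:par}), $f$ lies in the closure of a
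maximal torus of $P(\lambda)$. That closure also contains some $e' = pep^{-1}$
with $p \in P(\lambda)$. Then $e'M = eM$ by (\ref{eq:par}), and $f = e'f = fe'$.

(b) Let $e_1 > \cdots > e_q$ be the chain, and $e_1 = \lambda(0)$. By
(\ref{eq:par}) and induction on $q$, the idempotents $e_2,\ldots,e_q$ lie in the
closure of a maximal torus of $Z(\lambda)$. That torus contains the image of
$\lambda$. So the whole chain lies in the closure of a maximal torus, which we
may take to be $T$. Write $e_i = \lambda_i(0)$, and replace successively
$\lambda_{i+1}$ with $\lambda_{i+1} + j\lambda_i$, where $j \gg 0$. The limits
are unchanged, and every root positive on $\lambda_i$ is now positive on
$\lambda_{i+1}$. Thus a closed chamber containing $\lambda_q$ contains all
$\lambda_i$. It remains to apply an element of the Weyl group.

(c) Write $e = afa'$ with $a,a' \in G$, and put $\ell := \rk e$. The set
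$O := \{ g \in G \mid \rk(fge) = \ell \}$ is defined by the nonvanishing of the
trace of $fga$ on $\bigwedge^\ell k^n$. So $O$ is open and contains $a^{-1}$.
It is stable under multiplication by $R_u$, which acts trivially on the
composition factors of $\bigwedge^\ell k^n$. By (\ref{eq:par}), it follows that
$B^-OB = O$. Hence $O$ contains the dense double coset $B^-B$.
\qed
\end{proof}

Put $\nu := \dim G/B = d-b$. Let $\tilde G$ be the simply connected cover of the
quotient of $G$ by its radical. Let $V$ be the simple $\tilde G$-module whose
highest weight $\rho$ is half the sum of the positive roots. It is a quotient of
the Weyl module, so Weyl's dimension formula gives $\dim V \leq 2^\nu$.

\begin{lemma}\label{lem:height}
Any chain of closed irreducible ideals of $M$ has length at most $d - 2\nu$.
\end{lemma}

\begin{proof}
\smartqed
Let $\tilde M \subseteq M \times \mathbb{P}(\operatorname{End} V)$ be the
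closure of the graph of $G \to {\rm PGL}(V)$. It is irreducible of dimension
$d$, and $\tilde M \to M$ is proper, surjective and $G \times G$-equivariant.
Choosing successively irreducible components of preimages, we lift our chain to
a chain of closed irreducible $G \times G$-stable subsets of $\tilde M$. Now
$\operatorname{End} V$ is a simple $\tilde G \times \tilde G$-module with
regular highest weight. So $\mathbb{P}(\operatorname{End} V)$ has a unique
closed orbit, of dimension $2\nu$. Hence all orbits in $\tilde M$ have dimension
at least $2\nu$.
\qed
\end{proof}

Let $h(x)$ be the largest length of a chain of closed irreducible ideals from
$[x]$ to $M$. Fix a word $(x_1,\ldots,x_L)$, $L \geq 1$, with no factor in a
subgroup. Put $x_{tt} := 1$, and $x_I := x_{ij}$ for any interval of integers
$I = [i,j] \subseteq [0,L]$. A {\em weak inverse} of $x_I$ is a $z \in M$ such
that $zx_Iz = z$. It defines idempotents
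\[
e_t(I,z) := x_{tj}\,z\,x_{it} \qquad (t \in I).
\]
For a subinterval $I' = [i',j']$, the {\em induced} element $x_{j'j}zx_{ii'}$ is
a weak inverse of $x_{I'}$, and defines the same idempotents for $t \in I'$.

\begin{lemma}\label{lem:sel}
For any $I$ and $z$ as above, there exist $D \subseteq I$ with
$|D| \geq 2^{-h(x_I)}|I|$, and finite chains $C_t$ $(t \in D)$ of idempotents
$\geq e_t(I,z)$, with the following property. For all $s<t$ in $D$, there are
$e \in C_s \cap x_{st}M$ and $f \in C_t \cap Mx_{st}$ such that
$[e] = [f] = [x_{st}]$.
\end{lemma}

\begin{proof}
\smartqed
We use induction on $|I|$. If $|I| = 1$, take $D = I$ and the empty chain.
Otherwise $w := x_I$ is not a unit, so $[w] \neq M$. Cut $I$ from left to right
into intervals $I_1,\ldots,I_q$, each as long as possible subject to
$[x_{I_l}] \neq [w]$. Then $q \geq 2$ and $h(x_{I_l}) < h(w)$. If $s_l$ is the
first point of $I_l$, then $[x_{s_ls_{l+1}}] = [w]$. If $q=2$, apply the
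induction hypothesis to the larger interval, with the induced weak inverse.

Let $q \geq 3$. The factors $x := x_{s_1s_2}$ and $y := x_{s_2s_3}$ satisfy
$[x] = [y] = [xy] = [w]$. Write $x = gxyg'$ with $g,g' \in G$. Then
$x = g^l x (yg')^l$ for all $l$, so $x = x\,e(yg')$. Thus
$[x] \subseteq [e(yg')] \subseteq [y]$, and $GwG$ contains an idempotent. So
$ww'w = w$ for some $w' \in G$.

By Lemma \ref{lem:idem} (a), there are idempotents $e' \geq wz$ and
$f' \geq zw$ such that $e'M = wM$ and $Mf' = Mw$. Put $\tilde z := f'w'e'$. Then
$w \tilde z = e'$ and $\tilde z w = f'$, whence
\[
\tilde z w \tilde z = \tilde z, \qquad w \tilde z w = w, \qquad
z w \tilde z = z = \tilde z w z .
\]
So the idempotents $\tilde e_t := e_t(I,\tilde z)$ satisfy
$\tilde e_t \geq e_t(I,z)$. Also $[\tilde e_t] = [w]$, since
$\tilde e_t \in MwM$ and $x_{it} \tilde e_t x_{tj} = w$.

Keep either the $I_l$ with $l$ odd or those with $l$ even, so as to retain at
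least half of $I$. Apply the induction hypothesis to each of them, with the weak
inverse induced by $\tilde z$. Let $D$ be the union of the resulting sets, and
adjoin $\tilde e_t$ to the chain at $t$. If $s<t$ in $D$ come from different
intervals, then $[s,t]$ contains some $[s_l,s_{l+1}]$. Thus $[x_{st}] = [w]$,
and we may take $e = \tilde e_s$ and $f = \tilde e_t$.
\qed
\end{proof}

We now prove (ii). Put $w := x_{0L}$. The group inverse of $e(w)w$ is a weak
inverse of $w$. As $\rk w^2 < \rk w$, Lemma \ref{lem:height} gives
$h(w) < h(w^2) \leq d-2\nu$. So Lemma \ref{lem:sel} yields $D$ and chains $C_t$
with
\[
L+1 \leq 2^{d-2\nu-1}\,|D| .
\]
By Lemma \ref{lem:idem} (b), choose $g_t \in G$ such that
$g_t^{-1}C_tg_t \subseteq \Lambda$. Let $s<t$ in $D$, and let $e,f$ be as in
Lemma \ref{lem:sel}. Then $e$ has the same image as $x_{st}$, and $f$ has the
same kernel. Hence $\rk(fe) = \rk x_{st}^2 < \rk e$. By Lemma
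\ref{lem:idem} (c), $g_t^{-1}g_s \notin B^-B$.

Let $v \in V$ be a highest weight vector. Let $\xi$ be the linear form which is
$1$ at $v$ and vanishes on the other weight spaces. As $\rho$ is regular, the
Bruhat decomposition shows that $\xi(gv) = 0$ for all $g \in \tilde G$ outside
the big cell. Lift the images of the $g_t$ to elements $\tilde g_t \in \tilde G$.
Then the matrix
\[
\bigl( \xi(\tilde g_t^{-1} \tilde g_s v) \bigr)_{s,t \in D}
\]
is triangular with diagonal entries $1$, and has rank at most $\dim V$. So
$|D| \leq 2^\nu$, and $L+1 \leq 2^{d-\nu-1} = 2^{b-1}$.
\qed
\end{proof}

\begin{remark}\label{rem:mat}
By (ii) and Lemma \ref{lem:desc}, {\em any product of $2^{n(n+1)/2-1}$ matrices
of size $n$ over a field has a factor in a subgroup}. This number is smaller
than $\prod_j \binom{n}{j}$ for all $n \geq 10$. The last step of the proof
follows the triangularity argument of \cite{Reu,Okn}; the gain comes from
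treating all ranks at once in the module $V$.

The largest value of $N(M)$ for irreducible monoids of dimension $d \geq 1$ lies
between $\beta(d)$ and $2^{d-1}$. We have not been able to decide whether it is
$\beta(d)$, that is, whether solvability can be dropped from (i).
\end{remark}

We end by extending the Burnside theorem of McNaughton and Zalcstein \cite{MZ}
to nonlinear semigroups. The use of uniformly recurrent words is classical in
such problems (see \cite{LV}).

\begin{corollary}\label{cor:burn}
Let $Q$ be a finitely generated subsemigroup of an algebraic semigroup $S$. If
every element of $Q$ has only finitely many distinct powers, then $Q$ is finite.
\end{corollary}

\begin{proof}
\smartqed
Suppose first that $S$ is a group. Then $Q$ is a torsion group. The subgroup
$Q \cap S^0$ is finitely generated, so it has finite image in the abelian
variety $S^0/S_{\rm aff}$. Thus $Q \cap S_{\rm aff}$ has finite index in $Q$.
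It is a finitely generated linear torsion group, hence finite by the theorem of
Schur and Kaplansky.

In general, suppose that $Q$ is infinite. Call a word in the generators
{\em minimal} if no shorter word has the same product. There are arbitrarily
long minimal words, and their blocks of consecutive letters are minimal. So the
infinite words with only minimal blocks form a nonempty subshift. Choose a word
in a minimal subshift of it; each of its blocks recurs with bounded gaps.

By Lemma \ref{lem:inf}, after deleting a prefix, this word is a concatenation
$w_1w_2\cdots$ of blocks whose products lie in one completely simple
subsemigroup. Put $u := w_1$ and $e := e(u) \in Q$. Then $u$ lies in the unit
group $H_e$ of $eSe$, and $e \in SyS$ for every factor $y$. Write the word as
$uv_1uv_2u\cdots$, with the $v_i$ of bounded length. The non-units of $eSe$ form
an ideal, and $H_e$ is an algebraic group \cite[Sec.~2.2]{Br}. It follows that
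$uv_iu \in H_e$, and hence $g_i := ev_iu \in H_e \cap Q$. The $g_i$ are finite
in number, so they generate a finite group by the first step. Thus the prefixes
$uv_1u \cdots v_iu$, with products $ug_1 \cdots g_i$, take only finitely many
values. This contradicts their minimality.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANSW}
Ait El Manssour, R., Naraghi, M., Shirmohammadi, M., Worrell, J.:
Algebraic Closure of Matrix Sets Recognized by 1-VASS.
arXiv:2507.09373

\bibitem{Br}
Brion, M.:
On Algebraic Semigroups and Monoids.
arXiv:1208.0675

\bibitem{BR}
Brion, M., Renner, L.E.:
Algebraic Semigroups are Strongly $\pi$-regular.
arXiv:1209.2042

\bibitem{CP}
Clifford, A.H., Preston, G.B.:
The Algebraic Theory of Semigroups, Vol.~I.
American Mathematical Society, Providence (1961)

\bibitem{CGP}
Conrad, B., Gabber, O., Prasad, G.:
Pseudo-reductive Groups. Second edition.
Cambridge University Press, Cambridge (2015)

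\bibitem{LV}
de Luca, A., Varricchio, S.:
Finiteness and Regularity in Semigroups and Formal Languages.
Springer, Berlin (1999)

\bibitem{GLSW}
Guttenberg, R., Lhote, N., Shirmohammadi, M., Worrell, J.:
Burnside Problems for Matrix Semigroup Quotients with Applications to Border
Complexity.
arXiv:2611.26102

\bibitem{Hal}
Halevi, Y.:
Semigroups in Stable Structures.
arXiv:1509.02275

\bibitem{HS}
Hall, T.E., Sapir, M.V.:
Idempotents, regular elements and sequences from finite semigroups.
Discrete Math. \textbf{161}, 151--160 (1996)

\bibitem{Jac}
Jacob, G.:
Un th\'eor\`eme de factorisation des produits d'endomorphismes de $K^N$.
J.~Algebra \textbf{63}, 389--412 (1980)

\bibitem{Jec}
Jecker, I.:
A Ramsey Theorem for Finite Monoids.
arXiv:2101.05895

\bibitem{MZ}
McNaughton, R., Zalcstein, Y.:
The Burnside problem for semigroups.
J.~Algebra \textbf{34}, 292--299 (1975)

\bibitem{Okn}
Okni\'nski, J.:
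Semigroups of Matrices.
World Scientific, Singapore (1998)

\bibitem{Put}
Putcha, M.S.:
Linear Algebraic Monoids.
Cambridge University Press, Cambridge (1988)

\bibitem{Reu}
Reutenauer, C.:
An Ogden-like iteration lemma for rational power series.
Acta Inform. \textbf{13}, 189--197 (1980)

\bibitem{Rit}
Rittatore, A.:
Algebraic monoids with affine unit group are affine.
Transform. Groups \textbf{12}, 601--605 (2007)

\bibitem{Ros}
Rosenlicht, M.:
Some basic theorems on algebraic groups.
Amer. J. Math. \textbf{78}, 401--443 (1956)

\end{thebibliography}
\end{document}
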